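\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={14cm,21cm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title[Gibbs states of the hard-square gas]{The Gibbs States of the $2\times2$ Hard-Square Gas at High Fugacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadas and Peled proved that the gas of $2\times2$ hard squares on $\Z^2$ has four columnar phases at high fugacity, and that every periodic Gibbs measure is a mixture of these. We show that there are no other Gibbs measures, periodic or not. This follows from a finite-volume estimate: in a box of size $n$, whatever the boundary condition, local expectations are those of a mixture of the four phases, up to an error $O(n^{-1/2}(\log n)^{3/2})$. The same estimate holds for every planar reflection-symmetric plaquette model with a safe symbol and finitely many phases, provided that disagreement clusters have exponential tails in each phase. In this class the exponent $1/2$ is optimal.
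\end{abstract}

\keywords{Hard squares -- Gibbs states -- columnar order -- interfaces}

\maketitle

\section{Introduction and results}

A configuration of the \textsf{$2\times 2$ hard-square gas} is a family of $2\times2$ tiles with disjoint interiors, centered at sites of $\Z^2$. Writing $\|\cdot\|$ for the sup-norm, we identify the set of configurations with
\[
\Omega=\bigl\{\sigma\in\{0,1\}^{\Z^2}:\ \sigma_x\sigma_y=0\text{ whenever }\|x-y\|=1\bigr\}.
\]
Given a finite set $\Lambda\subset\Z^2$, a \textsf{boundary condition} $\omega\in\Omega$ and a \textsf{fugacity} $\lambda>0$, let $\mu^\omega_\Lambda$ be the probability measure on $\Omega$ given by
\[
\mu^\omega_\Lambda(\sigma)\ \propto\ \lambda^{\sum_{x\in\Lambda}\sigma_x}\,\one_{\{\sigma=\omega\text{ outside }\Lambda\}}.
\]
Let $\calF_A$ be the $\sigma$-algebra generated by the spins in $A$. A probability measure on $\Omega$ is \textsf{Gibbs in $\Lambda$} if it is a mixture of the measures $\mu^\omega_\Lambda$. It is a \textsf{Gibbs measure} if it is Gibbs in every finite set, and we write $\calG_\lambda$ for the set of Gibbs measures. A measure is \textsf{periodic} if it is invariant under $N\Z^2$ for some $N\geq1$.

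This model has a continuum of densest packings: in the regular tiling, each column of tiles can slide vertically, independently of the others. Pirogov--Sinai theory, which describes hard-core gases without sliding~\cite{MSS}, therefore does not apply. The existence of a phase transition was established only in 2022, by Hadas and Peled~\cite{HP}. They found $\lambda_0$ such that, for $\lambda>\lambda_0$, there are four extremal periodic Gibbs measures $\nu_1,\dots,\nu_4$. In these \textsf{columnar phases}, most tiles are centered on even columns, odd columns, even rows and odd rows, respectively. They also proved that every \emph{periodic} Gibbs measure is a mixture of these four. This leaves open the determination of $\calG_\lambda$: a boundary condition might hold in place an interface between two phases, or a point where several phases meet.

Such rigid interfaces exist in three dimensions~\cite{Dob}, but they have been ruled out for several planar models. Aizenman~\cite{Aiz} and Higuchi~\cite{Hig} treated the Ising model. Georgii and Higuchi~\cite{GH} extended the argument to some other monotone systems, including the nearest-neighbor hard-core gas. Coquille and Velenik~\cite{CV} obtained a finite-volume statement for the Ising model, with an error $n^{-1/2+\epsilon}$, by first bounding the number of interfaces and then showing that they fluctuate. Coquille, Duminil-Copin, Ioffe and Velenik~\cite{CDIV} did the same for the Potts model below its critical temperature, and Glazman and Manolescu~\cite{GM} classified the Gibbs measures of that model at the critical point. All these proofs use correlation inequalities and a planar graphical representation. The general theorem of Dobrushin and Shlosman~\cite{DS} needs neither, but it assumes finitely many periodic ground states. None of these results covers hard squares.

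\medskip
In this paper we determine $\calG_\lambda$ for $\lambda>\lambda_0$. The proof has the following features.
\begin{itemize}
\item It gives a finite-volume estimate, uniform in the boundary condition, whose error is $n^{-1/2}$ up to a logarithmic factor.
\item It handles any number of phases at once. We never need to know which interfaces are present, or how they meet.
\item It does not require interfaces to leave pure boundary conditions on their two sides. The lack of this property is one of the two obstacles to non-planar interactions pointed out in~\cite{CDIV}.
\end{itemize}
The price to pay is a mixing assumption on the pure phases, (H2) below, which is stronger than exponential decay of correlations.

\medskip
We set $\Lambda_n=\{-n,\dots,n\}^2$. Our main result is the following.

\begin{theorem}\label{thm:squares}
Let $\lambda>\lambda_0$. There exists $C=C(\lambda)$ such that, for all $n\geq2$, $r\geq0$ and $\omega\in\Omega$, there is a probability vector $(\alpha_1,\dots,\alpha_4)$ with
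\[
\Bigl|\mu^\omega_{\Lambda_n}(f)-\sum_{i=1}^4\alpha_i\,\nu_i(f)\Bigr|\leq C\,\|f\|_\infty\,(r+\log n)\sqrt{\frac{\log n}{n}}
\]
for all $\calF_{\Lambda_r}$-measurable functions $f$.
\end{theorem}

\begin{corollary}\label{cor:squares}
For $\lambda>\lambda_0$, the set $\calG_\lambda$ is the convex hull of $\nu_1,\dots,\nu_4$. In particular, the hard-square gas has exactly four extremal Gibbs measures, and no non-periodic one.
\end{corollary}

We prove Theorem~\ref{thm:squares} in a more general setting. Let $S$ be a finite set with a distinguished element $0$. A \textsf{plaquette} is a translate of $\{0,1\}^2$. Let $w:S^{\{0,1\}^2}\to[0,\infty)$ satisfy:
\begin{itemize}
\item[(W1)] $w$ is invariant under the horizontal and the vertical reflection of the plaquette.
\item[(W2)] $0$ is a \textsf{safe symbol}: the pattern $0$ has positive weight, and a pattern of positive weight keeps a positive weight when some of its entries are replaced by $0$.
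\end{itemize}
Now $\Omega$ is the set of $\sigma\in S^{\Z^2}$ with $w(\sigma_P)>0$ for all plaquettes $P$, and $\mu^\omega_\Lambda$ is defined with the weight $\prod_{P\cap\Lambda\neq\varnothing}w(\sigma_P)$. Two sites are \textsf{adjacent} if they are at sup-distance $1$; paths and clusters always refer to this notion. We set $\Delta(\sigma,\tau)=\{x:\sigma_x\neq\tau_x\}$, and we make two assumptions.
\begin{itemize}
\item[(H1)] There are distinct periodic Gibbs measures $\nu_1,\dots,\nu_q$, the \textsf{phases}, such that every periodic Gibbs measure is a mixture of them.
\item[(H2)] There are $\kappa>0$ and $C<\infty$ with the following property. If $\sigma,\tau$ are independent samples of the same phase, then a given site is joined to distance $d$ by a path in $\Delta(\sigma,\tau)$ with probability at most $Ce^{-\kappa d}$.
\end{itemize}

\begin{theorem}\label{thm:general}
Under \textup{(W1), (W2), (H1)} and \textup{(H2)}, the conclusions of Theorem~\ref{thm:squares} and Corollary~\ref{cor:squares} hold with the $q$ phases in place of the four columnar ones, and with a constant $C$ depending only on $w$.
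\end{theorem}

Both assumptions concern periodic measures only. In particular, we assume no Peierls condition and no positivity of the surface tension.

\section{Remarks and open problems}

\paragraph{\bf The exponent}
The Ising model at low temperature satisfies the assumptions of Theorem~\ref{thm:general}. For this model, there are a local function and boundary conditions for which the error is at least $cn^{-1/2}$~\cite[Proposition~1.1]{CV}. Hence only the logarithms can be improved in Theorem~\ref{thm:general}. We expect that they can be removed. We also expect a matching lower bound for hard squares, but we do not prove one.

\paragraph{\bf Other domains and other models}
The set of mixtures of the phases is convex, so the estimate holds for every measure that is Gibbs in $\Lambda_n$. It therefore applies to any domain containing this box. Moreover, (W1) and (H1) are used only to show that the phases are $(2\Z)^2$-invariant and to construct the coarse-graining of Proposition~\ref{prop:cg}. Section~\ref{sec:proof} itself uses no reflection symmetry.

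\paragraph{\bf Intermediate fugacities}
We have nothing to say about hard squares near their transition point, where (H1) is not known and (H2) should fail. It would be interesting to replace (H2) by exponential decay of correlations, and to treat larger squares, which are not covered by (W1).

\section{Proof of the main result}\label{sec:proof}

The proof of Theorem~\ref{thm:general} has two steps, which play the roles of the two steps in~\cite{CV,CDIV}. We first show that a configuration in $\Lambda_n$ can be coupled so as to agree with samples of the pure phases outside a set of $O(n)$ sites. We then show that the position of this set fluctuates by at least $\sqrt{n/\log n}$. The second step rests on an old observation~\cite{Aiz,BLP,DS}: a thin interface can be displaced at a bounded cost. The main tools are the exchange of disagreement clusters~\cite{vdB} and a coarse-graining by phase labels, in the spirit of~\cite{BIV}. Both are developed in Appendix~\ref{app}; Section~\ref{app:exchange} should be read first.

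\medskip
By Lemma~\ref{lem:markov}, the phases are invariant under $(2\Z)^2$. Let $m$ be a large multiple of $6$. A \textsf{block} is a closed square $B=mz+[0,m]^2$ with $z\in\Z^2$, and we set $B^+=mz+[-m,2m]^2$. Adjacency and distance between blocks are those of their indices $z$. A block is \textsf{leaky} for a pair $(\sigma,\tau)$ if $\Delta(\sigma,\tau)$ contains a path of diameter $m/3$ starting in it.

\begin{proposition}\label{prop:cg}
There exist $c_0>0$ and $C_0<\infty$ such that the following holds for arbitrarily large $m\in6\mathbb N$. There is an $m\Z^2$-covariant rule which, given the spins in $B^+$, either assigns to the block $B$ a \textsf{label} in $\{1,\dots,q\}$ or leaves it unlabelled, with these properties.
\begin{itemize}
\item[(P1)] Adjacent blocks never carry different labels. Under $\nu_i$, a block has label $i$ with probability at least $1/2$.
\item[(P2)] If $B$ has label $i$ in $\sigma$, then $\nu_i(\tau: B\text{ is leaky for }(\sigma,\tau))\leq1/m$.
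\item[(P3)] Let $G$ be a set of blocks such that $B^+\subset\Lambda_{n-1}$ for all $B\in G$. The probability that all blocks of $G$ are unlabelled is at most $e^{C_0n-c_0m|G|}$ under $\mu^\omega_{\Lambda_n}$, and at most $e^{-c_0m|G|}$ under $\nu_i$.
\item[(P4)] Call a block \textsf{spoiled} for $(\sigma,\tau)$ if it is leaky and has the same label in $\sigma$ and $\tau$. If $\sigma,\tau$ are independent and Gibbs in $\bigcup_{B\in G}B^+$, then all blocks of $G$ are spoiled with probability at most $e^{-c_0m|G|}$.
\end{itemize}
\end{proposition}

The proof is given in Section~\ref{app:cg}. Until $m$ is fixed, in the proof of Lemma~\ref{lem:fluct}, the constants $c,C$ do not depend on $m$. We always take $m$ large and then $n$ large.

\subsection{Typical configurations are patchworks of pure phases}\label{sec:patch}

The \textsf{hull} of a finite connected set of blocks is its union with all finite nearest-neighbor components of its complement. We use two standard facts. The blocks outside a hull and adjacent to it form a connected set~\cite{Tim}. The hulls of two non-adjacent connected sets are either nested or non-adjacent.

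Let $\sigma$ have law $\mu^\omega_{\Lambda_n}$. A block is \textsf{exterior} if $B^+\not\subset\Lambda_{n-1}$. It is \textsf{marked} if it is within distance $2$ of an exterior or an unlabelled block. The marked blocks form one infinite cluster $\Gamma$, and finite clusters which we call \textsf{islands}. Let $\Gamma_n$ be the connected set of blocks of $\Gamma$ that meet $\Lambda_n$.

Let $V$ be a connected component of the complement of $\Gamma$. The blocks of $V$ that lie in the hull of no island form a connected set, since any path can be rerouted around the maximal hulls. By (P1) they all have the same label, which we call the label of $V$. It can be read from any block of $V$ adjacent to $\Gamma$. Let $U$ be the set of sites at distance more than $4m$ from $\Gamma$, and let $U_i$ be the part of $U$ lying in components with label $i$. Note two consequences of the definitions.
\begin{itemize}
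\item Changing $\sigma$ inside $U$ affects neither $\Gamma$ nor the sets $U_i$.
\item Two sites of $U$ within distance $4m$ of each other belong to the same $U_i$.
\end{itemize}

Let $\tau=(\tau^1,\dots,\tau^q)$ consist of independent samples of $\nu_1,\dots,\nu_q$, independent of $\sigma$. We define the marked blocks and the islands of $\tau^i$ in the same way, with no exterior blocks. By (P3), almost surely all marked clusters of $\tau^i$ are finite and every block lies in finitely many hulls. Also, a given block lies in some hull with probability less than $1/2$. The blocks outside all hulls have a common label. This label is $i$, by (P1) and the ergodicity of $\nu_i$, which follows from~\eqref{eq:mixing}.

A \textsf{defect} is a cluster of $\Delta(\sigma,\tau^i)\cap U_i$, for some $i$. It is \textsf{attached} if it is adjacent to $U^{\rm c}$.

\begin{lemma}\label{lem:patch}
There exist $C_1$, independent of $m$, and $A=A(m)$ such that the following holds with $L=\lceil A\log n\rceil$. For $n$ large, with probability at least $1-n^{-3}$, uniformly in $\omega$:
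\begin{itemize}
\item[(i)] $|\Gamma_n|\leq C_1n/m$;
\item[(ii)] every defect has diameter less than $L/2$;
\item[(iii)] the attached defects of diameter at least $m$ are covered by squares whose sides lie in $[m,L/2)$ and add up to at most $C_1n/m$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|\Gamma_n|=N$. Then $\Gamma_n$ contains at least $(N-Cn/m)/25$ unlabelled blocks that are not exterior. There are at most $C^N$ choices for $\Gamma_n$ and for these blocks. By (P3), (i) fails with probability at most $e^{-n}$ if $C_1$ is large.

Next we show that islands satisfy a Peierls bound without the factor $e^{C_0n}$. Let $\gamma_1,\dots,\gamma_p$ be connected sets of blocks with pairwise non-adjacent hulls, and let $N=\sum_r|\gamma_r|$. We claim that
\begin{equation}\label{eq:islands}
\Prob(\gamma_1,\dots,\gamma_p\text{ are islands of }\sigma)\leq e^{-cmN}.
\end{equation}
On this event, the blocks surrounding the hull of $\gamma_r$ have a common label $i_r$. Also, $\gamma_r$ contains a set $G_r$ of at least $|\gamma_r|/25$ unlabelled blocks $B$ such that $B^+$ is interior to the hull. Fix the $i_r$ and the $G_r$; there are at most $(2q)^N$ choices. We apply Lemma~\ref{lem:transfer}. Let $A_r$ be the interior of the hull of $\gamma_r$, and let $A'_r$ be the $m/3$-neighborhood of this hull. Let $F$ be the event that the surrounding blocks have the labels $i_r$, and let $E_r$ be the event that all blocks of $G_r$ are unlabelled. For $X$, take those sites on the boundaries of the hulls that belong to a surrounding block which is leaky for the corresponding pair. A disagreement path from $A_r$ to the complement of $A'_r$ must meet $X$. By (P2) and Markov's inequality, given $\sigma\in F$, there are at most $16N/m$ such leaky blocks with probability at least $1/2$, and then $|X|\leq64N$. There are at most $2^{8N}$ possible sets $X$. Lemma~\ref{lem:transfer} and (P3) give the bound $C^Ne^{-c_0mN/25}$, which proves~\eqref{eq:islands}.

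Let $\calA$ be the union of the following $2q+1$ sets of blocks: the islands of $\sigma$ with maximal hulls; for each $i$, the islands of $\tau^i$ whose hulls meet $\Lambda_n$; and, for each $i$, the non-exterior blocks that are spoiled for $(\sigma,\tau^i)$. If $G$ is a union of clusters of $\calA$, one of these sets covers a fraction at least $1/(2q+1)$ of $G$. We sum over the covered subset and use~\eqref{eq:islands}, (P3) or (P4). This gives
\begin{equation}\label{eq:A}
\Prob(G\text{ is a union of clusters of }\calA)\leq e^{-cm|G|}.
\end{equation}

Consider a defect in $U_i$ of diameter at least $m$. Every block that it meets is leaky for $(\sigma,\tau^i)$. Such a block either lies in the hull of an island of $\sigma$ or $\tau^i$, or has label $i$ in both configurations and is spoiled. Since the defect is connected, it lies in the hull of a single cluster of $\calA$. The hull of a cluster of $N$ blocks fits in a square of side $mN$. By~\eqref{eq:A}, the probability that a cluster with $mN\geq L/2$ has a hull meeting $\Lambda_n$ is at most
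\[
\sum_{N\geq L/2m}(n+mN)^2\,C^Ne^{-cmN}\leq n^{-4},
\]
provided that $A$ is large. This proves (ii).

Assume that there is no such cluster, and that (i) holds. Let $\bar\Gamma_n$ be the set of blocks within distance $6$ of $\Gamma_n$. It is nearest-neighbor connected and has diameter at least $2n$. A hull containing an attached defect meets $\bar\Gamma_n$, and so the corresponding cluster of $\calA$ meets $\bar\Gamma_n$ as well. Let $G$ be the union of these clusters. There are at most $C^{n/m+N}$ possible pairs $(\Gamma_n,G)$ with $|G|=N$. By~\eqref{eq:A}, we have $|G|\leq Cn/m^2$ except with probability $e^{-n/m}$. This proves (iii), after increasing $C_1$.
\end{proof}

Let $D(\sigma,\tau)$ be the union of $U^{\rm c}$ and all attached defects. Given $\Lambda\subset\Lambda_n$, let $\sigma[\tau,\Lambda]$ be the configuration obtained from $\sigma$ as follows: on each non-attached defect contained in $\Lambda\cap U_i$, replace $\sigma$ by $\tau^i$. A non-attached defect is a full cluster of $\Delta(\sigma,\tau^i)$. Exchanging $\sigma$ and $\tau^i$ on it changes neither the sets $U_j$ nor the defects. By the exchange principle of Section~\ref{app:exchange},
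\begin{equation}\label{eq:resample}
\sigma[\tau,\Lambda]\text{ has the same law as }\sigma\text{, and equals }\sigma\text{ outside }\Lambda.
\end{equation}
When (ii) holds, $\sigma[\tau,\Lambda]$ agrees with $\tau^i$ at each site of $U_i\setminus D(\sigma,\tau)$ whose distance to $\Lambda^{\rm c}$ is at least $L/2$.

It follows that most windows see a mixture of the phases. Fix $r\geq0$. For $y\in(2\Z)^2$, let $\delta(\mu,y)$ be the total variation distance, on $\calF_{y+\Lambda_r}$, from $\mu$ to the set of mixtures of the phases. This is a convex function of $\mu$.

\begin{lemma}\label{lem:average}
There is $C_m$, independent of $r$, such that for every $n\geq2$ and every measure $\mu$ that is Gibbs in $\Lambda_n$,
\[
\sum_{y\in\Lambda_n\cap(2\Z)^2}\delta(\mu,y)\leq C_m(r+\log n)\,n.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large and, by convexity, that $\mu=\mu^\omega_{\Lambda_n}$. Let $I$ be the index with $y\in U_I$, and set $I=1$ if $y\notin U$. Since $I$ is a function of $\sigma$, the law of $\tau^I$ is a mixture of the phases. If $y+\Lambda_r$ does not meet $D(\sigma,\tau)$, then $\sigma[\tau,\Lambda_n]=\tau^I$ on $y+\Lambda_r$. Hence
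\[
\delta(\mu,y)\leq\Prob\bigl((y+\Lambda_r)\cap D(\sigma,\tau)\neq\varnothing\bigr).
\]
On the event of Lemma~\ref{lem:patch}, such a site $y$ is within distance $r+5m+L$ of $\Gamma_n$, which is a connected set of at most $C_1n/m$ blocks. There are at most $C_m(r+L)n$ such sites in $\Lambda_n$.
\end{proof}

\subsection{The position of the patchwork has large fluctuations}

We now look at $\sigma$ through a sequence of nested boxes whose centers perform a random walk. We show that the spins seen on the boundaries of these boxes say little about the walk. This is a version of the Bernoulli-part decomposition used in local limit theorems~\cite{McD}.

Let $M=\lfloor n/(10L)\rfloor$, and let $n_j=n-3Lj$ for $0\leq j\leq M$. Set $v_j=(2,0)$ for $j$ even and $v_j=(0,2)$ for $j$ odd. Let $\epsilon_0,\dots,\epsilon_{M-1}$ be independent uniform variables in $\{0,1\}$, independent of $(\sigma,\tau)$. Define
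\[
y_j=\sum_{k<j}\epsilon_kv_k,\qquad\Lambda^j=y_j+\Lambda_{n_j}.
\]
The boxes $\Lambda^j$ decrease, and $\Lambda^M\supset\Lambda_{\lfloor n/2\rfloor}$. Write $R_s=\{x:\|x\|=s\}$. Let
\[
\xi_j=(\sigma_{y_j+x})_{x\in R_{n_j+1}}
\]
be the boundary condition of $\Lambda^j$, seen from its center, and let $\xi=(\xi_0,\dots,\xi_M)$.

\begin{lemma}\label{lem:fluct}
Conditionally on $\xi$, the variables $\epsilon_j$ are independent. Moreover, $m$ can be fixed so that the following holds for some $c>0$ and all large $n$. With probability at least $3/4$, both coordinates of $y_M$ have conditional variance at least $cM$ given $\xi$.
\end{lemma}

\begin{proof}
Given $\xi_0,\dots,\xi_j$ and $\epsilon_0,\dots,\epsilon_{j-1}$, the configuration in $\Lambda^j$, seen from $y_j$, has law $\mu^{\xi_j}_{\Lambda_{n_j}}$. For $e\in\{0,1\}$, let $P_j^e(\xi_j,\cdot)$ be the resulting law of $\xi_{j+1}$ when $\epsilon_j=e$. The joint law of $(\xi,\epsilon)$ is $\prod_j\frac12P_j^{\epsilon_j}(\xi_j,\xi_{j+1})$. So the $\epsilon_j$ are conditionally independent, with variances
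\[
a_j=\frac{P^0_jP^1_j}{(P^0_j+P^1_j)^2}(\xi_j,\xi_{j+1}).
\]
Let $p_j=\sum_{\xi'}\min\{P^0_j(\xi_j,\xi'),P^1_j(\xi_j,\xi')\}$. Then
\begin{equation}\label{eq:variance}
\E(a_j\mid\xi_0,\dots,\xi_j)=\frac12\sum_{\xi'}\frac{P^0_jP^1_j}{P^0_j+P^1_j}(\xi_j,\xi')\geq\frac{p_j}4.
\end{equation}

We now bound $p_j$ from below. Let $\theta_v\tau$ be the translate of $\tau$ defined by $(\theta_v\tau)^i_{x+v}=\tau^i_x$. For $v\in(2\Z)^2$ it has the same law as $\tau$. For $0\leq j<M$ and $n_j-2L<s\leq n_j-L$, let
\[
H_{j,s}=\#\bigl\{x\in y_j+R_s:\ \sigma[\tau,\Lambda^j]_x\neq\sigma[\theta_{v_j}\tau,\Lambda^j]_{x+v_j}\bigr\}.
\]
There are $ML\geq n/11$ pairs $(j,s)$, and the rings $y_j+R_s$ are disjoint. Suppose that the event of Lemma~\ref{lem:patch} holds for $\tau$ and for its translates by $(2,0)$ and $(0,2)$. If $x$ and $x+v_j$ are both in $U$, they are in the same $U_i$. So a site $x$ can contribute to $H_{j,s}$ only if $x\in D(\sigma,\tau)$ or $x+v_j\in D(\sigma,\theta_{v_j}\tau)$. At most $Cn/m$ of the rings come within distance $2$ of one of the squares in~(iii). On the other rings, only sites within distance $6m$ of $\Gamma$ contribute, and by (i) there are at most $Cmn$ of these. Therefore, for any $K>0$,
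\[
\frac1{ML}\sum_{j,s}\Prob(H_{j,s}>K)\leq\frac Cm+\frac{Cm}K+3n^{-3}.
\]
We fix $m$, and then $K$, so that the right-hand side is at most $1/400$ for large $n$.

Call $j$ \textsf{good} if $\Prob(H_{j,s}\leq K\mid\xi_j)\geq1/2$ for some $s$. The expected number of indices that are not good is at most $M/200$. So, with probability at least $19/20$, at least $9M/10$ indices are good.

Let $j$ be good, choose such an $s$, and condition on $\xi_j$. Let $\zeta$ be the restriction of $\sigma[\tau,\Lambda^j]$ to $y_j+R_s$. Let $\zeta'$ be the restriction of $\sigma[\theta_{v_j}\tau,\Lambda^j]$ to $y_j+v_j+R_s$. We view both as configurations on $R_s$; they differ at $H_{j,s}$ sites. By~\eqref{eq:resample}, the laws $P_j^0(\xi_j,\cdot)$ and $P^1_j(\xi_j,\cdot)$ are the marginals on $R_{n_{j+1}+1}\subset\Lambda_{s-2}$ of
\[
\E\bigl(\mu^\zeta_{\Lambda_{s-1}}\bigm|\xi_j\bigr)\quad\text{and}\quad\E\bigl(\mu^{\zeta'}_{\Lambda_{s-1}}\bigm|\xi_j\bigr).
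\]
By~\eqref{eq:bc}, both laws dominate the marginal of $e^{-CK}\E(\mu^\zeta_{\Lambda_{s-1}}\one_{\{H_{j,s}\leq K\}}\mid\xi_j)$. Hence $p_j\geq\frac12e^{-CK}$.

With probability at least $19/20$, the sum of the conditional expectations in~\eqref{eq:variance} is thus at least $cM$, over even $j$ and over odd $j$ separately. Each of the two corresponding sums of the $a_j$ differs from it by a martingale of variance at most $M$. Chebyshev's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:general} and~\ref{thm:squares} and of Corollary~\ref{cor:squares}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
a(n)=\sup_\omega\delta(\mu^\omega_{\Lambda_n},0),\qquad g(n)=(r+\log n)\sqrt{(\log n)/n}.
\]
We must show that $a(n)\leq Cg(n)$, with $C$ independent of $r$. Since $a(n)\leq1$, we may assume that $n$ is large and that $r\leq\sqrt n$.

Write $\mu'=\mu^{\xi_M}_{\Lambda_{n_M}}$. Given $(\xi,\epsilon)$, the law of $\sigma$ on $\Lambda_r$ is a translate of the marginal of $\mu'$ on $-y_M+\Lambda_r$. By convexity,
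\begin{equation}\label{eq:convex}
\delta(\mu^\omega_{\Lambda_n},0)\leq\E\,\delta(\mu',-y_M).
\end{equation}
Since $\Lambda^M\supset\Lambda_{\lfloor n/2\rfloor}$, we always have $\delta(\mu',-y_M)\leq a(\lfloor n/2\rfloor)$.

Suppose now that $\xi$ belongs to the event of Lemma~\ref{lem:fluct}, and condition on $\xi$. The two coordinates of $y_M/2$ are independent. Each is a sum of at most $M$ independent Bernoulli variables, with variance at least $cM$. Split this sum into two parts, each with at least a third of the variance. Each part has atoms of mass at most $C/\sqrt M$ and satisfies Hoeffding's inequality. If the sum deviates from its mean by $u$, one of the parts deviates by $u/2$. Hence, if $\bar y$ is a point of $(2\Z)^2$ closest to $-\E(y_M\mid\xi)$,
\[
\Prob(-y_M=y\mid\xi)\leq\frac CM\,e^{-c\|y-\bar y\|^2/M}.
\]
Only sites with $\|y-\bar y\|\leq5M$ matter, and $\bar y+\Lambda_{6M}\subset\Lambda_{n_M}$. We apply Lemma~\ref{lem:average} to $\mu'$ in the boxes $\bar y+\Lambda_{\lceil u\sqrt M\rceil}$, and obtain
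\[
\E\bigl(\delta(\mu',-y_M)\bigm|\xi\bigr)\leq\frac CM\sum_{u\geq1}e^{-c(u-1)^2}(r+\log n)\,u\sqrt M\leq Cg(n).
\]
Together with~\eqref{eq:convex} and Lemma~\ref{lem:fluct}, this gives
\[
a(n)\leq Cg(n)+\tfrac14\,a(\lfloor n/2\rfloor).
\]
Since $g(\lfloor n/2\rfloor)\leq2g(n)$, the finite-volume estimate follows by induction on $n$.

If $\mu$ is a Gibbs measure, then $\delta(\mu,0)\leq a(n)$ for every $n$. So, for each $r$, the measure $\mu$ agrees on $\calF_{\Lambda_r}$ with a mixture of the phases. The sets of suitable coefficients are compact, non-empty and decreasing in $r$. Any point of their intersection represents $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:squares} and Corollary~\ref{cor:squares}]
Give a plaquette the weight $1$ if it is empty, $\lambda^{1/4}$ if it contains one occupied site, and $0$ otherwise. This defines the hard-square gas, and (W1) and (W2) hold. For $\lambda>\lambda_0$, we use two results of Hadas and Peled. First, every periodic Gibbs measure is a mixture of the four columnar phases~\cite[Theorems~1.1 and~1.2]{HP}. This is (H1). Second, take two independent samples of the same columnar phase. The probability that a path of disagreements, with diagonal steps allowed, joins a given site to distance $d$ is at most $Ce^{-cd/\sqrt\lambda}$. This is the estimate of~\cite[Section~8]{HP} from which they deduce extremality and decay of correlations, and it is (H2). Theorem~\ref{thm:general} therefore applies.
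\end{proof}

\appendix
\section{Some tools}\label{app}

In this appendix we collect the properties of the model that were used above, and we prove Proposition~\ref{prop:cg}. We multiply $w$ by a constant so that the pressure vanishes. For a periodic measure $\mu$ on $\Omega$, let $\calP(\mu)$ be its entropy per site plus the mean of $\log w$ per plaquette. In the presence of a safe symbol, the \textsf{variational principle} states that $\calP(\mu)\leq0$, with equality if and only if $\mu$ is a Gibbs measure~\cite{Rue}.

\subsection{Finite energy and exchange of clusters}\label{app:exchange}

By (W2), setting $b$ given spins to $0$ maps $\Omega$ into itself. This map is at most $|S|^b$-to-one, and it changes weights by a factor at most $e^{Cb}$. In particular, if $\omega,\omega'\in\Omega$ differ at no more than $b$ sites adjacent to $\Lambda_n$, then
\begin{equation}\label{eq:bc}
\mu^\omega_{\Lambda_n}(E)\leq e^{Cb}\,\mu^{\omega'}_{\Lambda_n}(E)\qquad\text{for all }E\in\calF_{\Lambda_{n-1}}.
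\end{equation}
To see this, set to $0$ the spins of $\Lambda_n$ that are adjacent to those $b$ sites.

Let $\sigma,\tau$ be independent and Gibbs in $\Lambda$. Exchanging their values on a cluster of $\Delta(\sigma,\tau)$ contained in $\Lambda$ preserves both $\Delta(\sigma,\tau)$ and the product of the two weights. Suppose that we exchange a family of such clusters, selected by a rule whose outcome is not altered by the exchange. We then obtain a measure-preserving involution. We call this the \textsf{exchange principle}; it is due to van den Berg~\cite{vdB}. Apply it to the clusters that meet a set $A\subset\Lambda$, conditionally on the spins outside $\Lambda$. By (H2), for every $\calF_A$-measurable $f$,
\begin{equation}\label{eq:mixing}
\nu_i\bigl(\bigl|\nu_i(f\mid\calF_{\Lambda^{\rm c}})-\nu_i(f)\bigr|\bigr)\leq C\|f\|_\infty|A|\,e^{-\kappa\,d(A,\Lambda^{\rm c})}.
\end{equation}

The next lemma moves parts of a configuration into independent samples of the pure phases.

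\begin{lemma}\label{lem:transfer}
For $1\leq r\leq p$, let $A_r\subset A'_r$ be finite sets, the $A_r'$ being disjoint and pairwise non-adjacent. Let $\mu$ be Gibbs in $\bigcup_rA'_r$, and let $\rho^r$ be independent samples of phases $\nu_{i_r}$. Let $\calX$ be a family of subsets of $\bigcup_r(A'_r\setminus A_r)$, each with at most $b$ sites. Let $F$ be an event with the following property: for each $\sigma\in F$, with probability at least $1/2$ there is $X\in\calX$ such that, for all $r$, no path in $\Delta(\sigma,\rho^r)\setminus X$ joins $A_r$ to the complement of $A'_r$. Then, for all $E_r\in\calF_{A_r}$,
\[
\mu\Bigl(F\cap\bigcap_rE_r\Bigr)\leq2\,|\calX|\,e^{Cb}\prod_r\nu_{i_r}(E_r).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ have law $\mu$ and be independent of the $\rho^r$. Fix $X\in\calX$. Consider the event that $\sigma\in\bigcap_rE_r$ and that $X$ has the stated property. Set $\sigma$ to $0$ on $X$, and set $\rho^r$ to $0$ on $X\cap A'_r$. This costs a factor $e^{Cb}$. Afterwards we still have $\sigma\in\bigcap_rE_r$, and the clusters of $\Delta(\sigma,\rho^r)$ that meet $A_r$ are contained in $A'_r$. Exchange these clusters, for all $r$. Now $\rho^r\in E_r$ for all $r$. So the event has probability at most $e^{Cb}\prod_r\nu_{i_r}(E_r)$. It remains to sum over $X$.
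\end{proof}

\subsection{Symmetry and spectral gap of the pure phases}

Let $X_j$ be the configuration on the column $\{j\}\times\Z$. The statements of this subsection hold for rows as well.

\begin{lemma}\label{lem:markov}
Let $\nu$ be a periodic Gibbs measure. Given $X_j$, the sequences $(X_{j+k})_{k\geq1}$ and $(X_{j-k})_{k\geq1}$ are independent and have the same law. In particular, $\nu$ is invariant under the reflection in every row and every column, and hence under $(2\Z)^2$.
\end{lemma}

\begin{proof}
By (H1), all periodic Gibbs measures are invariant under a common lattice $N\Z^2$. Translating $\nu$, we may take $j=0$. For a vertically periodic law $Q$ of consecutive columns $(Y_0,\dots,Y_r)$, set
\[
\Phi(Q)=h(Y_0,\dots,Y_r)-\tfrac12h(Y_0)-\tfrac12h(Y_r)+u(Q).
\]
Here $h$ is the entropy per row, and $u(Q)$ is the mean log-weight per row of the plaquettes between the two extreme columns. The mirror image $Q^*$ of $Q$ satisfies $\Phi(Q^*)=\Phi(Q)$, by (W1). If we cut along a column, then $\Phi$ is at most the sum of its values on the two pieces, by submodularity of entropy. Equality holds if the pieces are conditionally independent given the common column. We write $Q\cdot Q'$ for this conditionally independent gluing.

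Let $r$ be a multiple of $N$. Let $Q$ and $Q_2$ be the laws under $\nu$ of $(X_0,\dots,X_r)$ and of $(X_0,\dots,X_{2r})$. By subadditivity, $\Phi(Q)\geq r\calP(\nu)=0$, and likewise $\Phi(Q_2)\geq0$. All the extreme columns have the same law, so we may repeat the word $Q_2\cdot Q\cdot Q\cdot Q^*$ periodically. The resulting measure has $\calP\geq0$. It is therefore a periodic Gibbs measure, and so it is invariant under the shift by $r$ columns. It follows that $Q_2=Q\cdot Q=Q^*\cdot Q$. Since $Q_2$ is also the law of $(X_{-r},\dots,X_r)$, the lemma follows.
\end{proof}

Fix a phase $\nu_i$, and define $Tf=\nu_i(f(X_2)\mid X_0)$ on $L^2(X_0)$. By Lemma~\ref{lem:markov},
\[
\langle g,Tf\rangle=\nu_i\bigl(\nu_i(g(X_0)\mid X_1)\,\nu_i(f(X_0)\mid X_1)\bigr),
\]
so $T$ is a positive self-adjoint contraction. If $f$ is local and centered, then~\eqref{eq:mixing} gives $\langle f,T^kf\rangle\leq C_fe^{-2\kappa k}$. The spectral measure of $f$ is then carried by $[0,e^{-2\kappa}]$. Local functions are dense. Writing $\Pi$ for the projection on the constants, we conclude that
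\begin{equation}\label{eq:gap}
\|T^k-\Pi\|\leq e^{-2\kappa k}.
\end{equation}

\subsection{The cost of a change of phase}

Let $k$ be a large even integer, and let $\ell=k^2$. A \textsf{cell} is a closed square $\ell z+[0,\ell]^2$ with $z\in\Z^2$. A cell is \textsf{$i$-good} for $\sigma$ if
\[
\nu_i\bigl(\tau:\Delta(\sigma,\tau)\text{ contains a path of diameter }k\text{ inside the cell}\bigr)\leq1/k.
\]
It has \textsf{type $i$} if it is $i$-good and is not $j$-good for any $j\neq i$. These events depend only on the spins in the cell. By Lemma~\ref{lem:markov}, they are preserved by reflections in the sides of the cells.

\begin{lemma}\label{lem:stripe}
Under $\nu_i$, the probability that a cell has type $i$ tends to $1$ as $k\to\infty$. Let $c_1=\kappa/20$ and $j\neq i$. For $k$ large, the $\nu_i$-probability that $N$ given consecutive cells of a row, or of a column, are all $j$-good is at most $e^{-c_1\ell N}$.
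\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be independent samples of $\nu_i$ and $\nu_j$, and let $x\in(2\Z)^2$ be the center of a cell. Let $G$ be the event that no path in $\Delta(\sigma,\tau)$ joins $x+\Lambda_{\ell/4}$ to the boundary of the cell. This event does not depend on the spins in $x+\Lambda_{\ell/4-1}$. Let $f$ be the translate by $x$ of a fixed local function whose means under $\nu_i$ and $\nu_j$ differ. Exchanging the clusters that meet $x+\Lambda_{\ell/4}$ shows that $\E((f(\sigma)-f(\tau))\one_G)=0$. By~\eqref{eq:mixing},
\[
|\nu_i(f)-\nu_j(f)|\,\Prob(G)\leq Ce^{-\kappa\ell/4}.
\]
Let $E$ be the event that the cell is $j$-good. On $E$ we have $\Prob(G\mid\sigma)\geq1/2$. Hence $\nu_i(E)\leq Ce^{-\kappa\ell/4}$. By (H2) and Markov's inequality, the cell fails to be $i$-good with $\nu_i$-probability at most $Ck\ell^2e^{-\kappa k}$. This proves the first claim.

For the second claim, take the cell $[0,\ell]^2$ and define $Jg=\nu_i(\one_Eg(X_\ell)\mid X_0)$. Then $\|J\|\leq1$ and $\|J\Pi\|\leq\nu_i(E)^{1/2}$. By~\eqref{eq:gap},
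\[
\|JT^{\ell/2}\|\leq Ce^{-\kappa\ell/8}+e^{-\kappa\ell}\leq e^{-\kappa\ell/10}.
\]
We keep every second cell of the row. By the Markov property, the probability in question is at most $\langle1,(JT^{\ell/2})^{\lceil N/2\rceil}1\rangle$.
\end{proof}

Let $H$ be a rectangle made of cells. Its \textsf{boundary cells} are those of its cells that touch $\partial H$.

\begin{lemma}\label{lem:rectangle}
Suppose that $H$ has $N$ boundary cells, and let $F$ be the event that at most $b$ of them fail to be $i$-good. Let $\mu$ be Gibbs in the interior of $H$. If the event $E$ depends only on sites of $H$ at distance more than $k$ from $\partial H$, then
\[
\mu(F\cap E)\leq e^{C(kN+\ell b)}\,\nu_i(E),
\]
where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:transfer} with $p=1$ and with $A'_1$ the interior of $H$. Call a boundary cell \emph{open} if it contains a path of diameter $k$ in $\Delta(\sigma,\rho^1)$. Given $\sigma\in F$, there are at most $b+2N/k$ open cells with probability at least $1/2$. Let $X$ consist of the following interior sites of $H$: those within distance $k$ of $\partial H$ that lie on a side of a cell, and those at distance $1$ from $\partial H$ that lie in an open cell. Then $|X|\leq C(kN+\ell b)$, and there are at most $2^N$ possible sets $X$.

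Suppose that a disagreement path avoiding $X$ crosses the layer of width $k$ along $\partial H$. During the crossing it stays in a single cell, which is therefore open. But then the path meets $X$ at distance $1$ from $\partial H$, a contradiction.
\end{proof}

From now on, $m$ is a multiple of $6\ell$. Let $\Prob_R$ be the Gibbs distribution on the torus of side $R\in8m\mathbb N$. By (W1), it is reflection positive with respect to lines of sites. Tile the torus by closed $\ell\times4m$ rectangles. For an event $E$ on one rectangle, let $\widehat E$ be the intersection of its images, under repeated reflections, in all the rectangles. Set
\[
\mathfrak z_R(E)=\Prob_R(\widehat E)^{4m\ell/R^2}.
\]
The \textsf{chessboard estimate}~\cite{FILS} states that $\Prob_R(\bigcap_aE_a)\leq\prod_a\mathfrak z_R(E_a)$ whenever the events $E_a$ are attached to distinct rectangles.

\begin{lemma}\label{lem:column}
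Let $k$ be large and $i\neq j$. Let $E$ be the event that two given cells of an $\ell\times4m$ rectangle have types $i$ and $j$. Then, for every $m$, we have $\mathfrak z_R(E)\leq e^{-c_1\ell/8}$ for all large $R$.
\end{lemma}

\begin{proof}
The torus splits into $R/8m$ horizontal bands of height $8m$. On $\widehat E$, each band contains a full row of cells of type $j$ between two full rows of type $i$. In each band, take a rectangle $H$ of length $R/2$ whose top and bottom rows lie in these two rows of type $i$. Apply Lemma~\ref{lem:rectangle} with $N\leq(R+16m)/\ell$ and $b\leq16m/\ell$. Then apply Lemma~\ref{lem:stripe} to the $R/2\ell-2$ inner cells of the row of type $j$. Given the spins outside the interior of $H$, the required types occur in $H$ with probability at most
\[
\exp\bigl(C(R/k+m)-c_1(R/2-2\ell)\bigr)\leq e^{-c_1R/4}.
\]
The interiors of these rectangles are conditionally independent. So $\Prob_R(\widehat E)\leq e^{-c_1R^2/(32m)}$, which is the claim.
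\end{proof}

The same bound holds for $4m\times\ell$ rectangles.

\subsection{Proof of Proposition~\ref{prop:cg}}\label{app:cg}

Let $0<t<1/10$. A block $B$ is \textsf{$i$-pure} if more than a fraction $1-t$ of the cells of $B^+$ have type $i$. We give $B$ the label $i$ if it is $i$-pure and
\[
\nu_i(\tau:B\text{ is leaky for }(\sigma,\tau))\leq1/m.
\]
Then (P2) holds by definition. If $B$ and $B'$ are adjacent, then $B^+$ and $B'^+$ share at least $4/9$ of their cells, so the two blocks cannot have different labels. We choose first $t$ small, then $k$ large, and finally $m$ large. In particular, we require that a cell has type $i$ with $\nu_i$-probability more than $1-t/20$. The second part of (P1) then follows from the ergodic theorem, (H2) and Markov's inequality.

\medskip\noindent\emph{Pure blocks.}
Suppose that $B$ is $i$-pure. Consider the squares obtained by enlarging $B$ by $u\ell$ on each side, where $m/2<u\ell\leq m$. Their sets of boundary cells are disjoint, and each has at most $12m/\ell$ elements. So one of the squares has at most $18tm/\ell$ boundary cells that are not of type $i$. Let $\mu$ be Gibbs in the interior of $B^+$, and let $E$ depend on the $m/3$-neighborhood of $B$. By Lemma~\ref{lem:rectangle},
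\begin{equation}\label{eq:stable}
\mu(E\cap\{B\text{ is $i$-pure}\})\leq m\,e^{C(t+1/k)m}\,\nu_i(E)\leq e^{\kappa m/12}\,\nu_i(E),
\end{equation}
for $t$ small and $k,m$ large. By (H2), the block $B$ is leaky for two independent samples of $\nu_i$ with probability at most $Cm^2e^{-\kappa m/3}$. Applying~\eqref{eq:stable} to both configurations shows that $B$ is spoiled with probability at most $e^{-cm}$. Applying it to one configuration, with Markov's inequality, shows that $B$ is pure but unlabelled with probability at most $e^{-cm}$. Both bounds hold conditionally on all spins outside the interior of $B^+$. Blocks whose indices are congruent modulo $4$ have disjoint sets $B^+$, and (P4) follows.

\medskip\noindent\emph{Unlabelled blocks.}
We claim that an unlabelled block $B$ is of one of four kinds:
\begin{itemize}
\item[(a)] it is pure;
\item[(b)] more than a fraction $t/10$ of the cells of $B^+$ have no type;
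\item[(c)] there are two rows of cells of $B^+$ that carry different types in at least $tm/\ell$ of the $3m/\ell$ columns;
\item[(d)] the same as (c), with rows and columns exchanged.
\end{itemize}
Indeed, suppose that neither (a) nor (b) holds. Pick two independent uniform cells $(x,y)$ and $(x',y')$ of $B^+$. They have two different types with probability at least $(1-t/10)(9t/10)\geq0.8\,t$. The cell $(x,y')$ has no type with probability at most $0.1\,t$. So, for one of the two picked cells, the probability that this cell and $(x,y')$ have two different types is at least $t/3$. This gives (c) or (d).

Kind (b) has conditional probability at most $e^{-cm^2}$, uniformly in the spins outside the interior of $B^+$. Suppose otherwise. Along a sequence $m\to\infty$, conditioning on (b) then costs a relative entropy $o(m^2)$. Average the conditioned measures over translations by $\ell\Z^2$ and pass to a limit point. By subadditivity of entropy, the limit satisfies $\calP\geq0$, so it is a periodic Gibbs measure. Under it, a cell has no type with probability at least $t/10$. This contradicts (H1) and the choice of $k$.

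Now let $G'$ be a set of blocks whose indices are congruent modulo $4$. We bound the $\Prob_R$-probability that they are all of kind (c). For each block, we specify the two rows, the columns and the types. This can be done in at most $(3m/\ell)^2(q^2+1)^{3m/\ell}$ ways. The torus can be tiled by $\ell\times4m$ rectangles so that the specified pairs of cells lie in distinct rectangles. By the chessboard estimate and Lemma~\ref{lem:column}, the probability is at most
\[
\Bigl((3m/\ell)^2(q^2+1)^{3m/\ell}e^{-c_1tm/8}\Bigr)^{|G'|}\leq e^{-c_1tm|G'|/16},
\]
for $k$ and $m$ large. By~\eqref{eq:bc}, we have $\mu^\omega_{\Lambda_n}\leq e^{C_0n}\,\Prob_R$ on $\calF_{\Lambda_{n-1}}$ for large $R$. Kind (d) is treated in the same way.

Suppose that all blocks of $G$ are unlabelled. Then some subset $G'$ with $|G'|\geq|G|/64$ consists of blocks of a single kind and a single class modulo $4$. There are at most $4\cdot2^{|G|}$ choices for $G'$ and its kind. The first bound in (P3) follows.

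\medskip\noindent\emph{Removing the factor $e^{C_0n}$ in the pure phases.}
Let $p$ be the $\nu_i$-probability that all blocks of $G$ are unlabelled. Place $N\geq c_{G,m}n^2$ disjoint translates of $G$ well inside $\Lambda_n$, and let $Y$ be the number of translates that are entirely unlabelled. Let $b=\lfloor n^{3/2}\rfloor$. By Jensen's inequality and the first bound in (P3),
\[
\frac{(pN-b)_+^b}{b!}\leq\nu_i\biggl(\binom Yb\biggr)\leq\frac{N^b}{b!}\,e^{C_0n}\,e^{-c_0m|G|b}.
\]
Take $b$-th roots and let $n\to\infty$. We obtain $p\leq e^{-c_0m|G|}$, which completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Aiz} M.~Aizenman, \emph{Translation invariance and instability of phase coexistence in the two-dimensional Ising system}, Comm. Math. Phys. 73 (1980), 83--94.

\bibitem{vdB} J.~van den Berg, \emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet}, Comm. Math. Phys. 152 (1993), 161--166.

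\bibitem{BIV} T.~Bodineau, D.~Ioffe and Y.~Velenik, \emph{Rigorous probabilistic analysis of equilibrium crystal shapes}, J. Math. Phys. 41 (2000), 1033--1098.

\bibitem{BLP} J.~Bricmont, J.~L.~Lebowitz and C.-E.~Pfister, \emph{On the equivalence of boundary conditions}, J. Statist. Phys. 21 (1979), 573--582.

\bibitem{CDIV} L.~Coquille, H.~Duminil-Copin, D.~Ioffe and Y.~Velenik, \emph{On the Gibbs states of the noncritical Potts model on $\Z^2$}, Probab. Theory Related Fields 158 (2014), 477--512.

\bibitem{CV} L.~Coquille and Y.~Velenik, \emph{A finite-volume version of Aizenman--Higuchi theorem for the 2d Ising model}, Probab. Theory Related Fields 153 (2012), 25--44.

\bibitem{Dob} R.~L.~Dobrushin, \emph{Gibbs state describing coexistence of phases for a three-dimensional Ising model}, Theory Probab. Appl. 17 (1972), 582--600.

\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman, \emph{The problem of translation invariance of Gibbs states at low temperatures}, Soviet Sci. Rev. Sect. C Math. Phys. Rev. 5 (1985), 53--195.

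\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. I. General theory and long range lattice models}, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem{GH} H.-O.~Georgii and Y.~Higuchi, \emph{Percolation and number of phases in the two-dimensional Ising model}, J. Math. Phys. 41 (2000), 1153--1169.

\bibitem{GM} A.~Glazman and I.~Manolescu, \emph{Structure of Gibbs measures for planar FK-percolation and Potts models}, Probab. Math. Phys. 4 (2023), 209--256.

\bibitem{HP} D.~Hadas and R.~Peled, \emph{Columnar order in random packings of $2\times2$ squares on the square lattice}, arXiv:2206.01276.

\bibitem{Hig} Y.~Higuchi, \emph{On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 517--534.

\bibitem{MSS} A.~Mazel, I.~Stuhl and Y.~Suhov, \emph{High-density hard-core model on $\Z^2$ and norm equations in ring $\Z[\sqrt{-1}]$}, arXiv:1909.11648.

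\bibitem{McD} D.~R.~McDonald, \emph{On local limit theorem for integer-valued random variables}, Theory Probab. Appl. 24 (1980), 613--619.

\bibitem{Rue} D.~Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Tim} \'A.~Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. 141 (2013), 475--480.

\end{thebibliography}

\end{document}
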